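\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}
\newenvironment{reminder}[1]{\smallskip\noindent{\bf Reminder of #1.}\em}{\smallskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Patrascu}{P\u{a}tra\c{s}cu}

\title{Short proofs of the lower bounds for dynamic problems\\ from popular conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\small
Abboud and Vassilevska Williams (2014) proved that fast algorithms for dynamic reachability, matching, strong connectivity and many related problems would give fast algorithms for $3$SUM, satisfiability, all pairs shortest paths, triangle detection or Boolean matrix multiplication. We give short, self-contained proofs of their four main theorems and their corollary, at full strength. There are four main simplifications.
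\begin{enumerate}
\item The reduction from $3$SUM uses one random prime and one shift. It needs no Convolution-$3$SUM, almost-linear hashing, triangle listing or binary search.
\item One counting argument replaces the case analyses for matchings without short augmenting paths.
\item One recursion replaces the separate constructions for worst-case incremental and decremental algorithms.
\item One block argument handles shortest paths and Boolean matrix multiplication, without appeal to the subcubic equivalence theorems.
\end{enumerate}
Some statements become stronger. In particular, the $3$SUM tradeoff between update and query time improves, and it now covers decremental subgraph connectivity and algorithms that see all operations in advance.
\end{abstract}

\section{Introduction}

A dynamic algorithm preprocesses an input and then answers queries about it while the input changes in small steps. For many basic problems, such as whether one node of a directed graph reaches another, little is known beyond recomputation, and unconditional lower bounds are only polylogarithmic. Following \Patrascu~\cite{Pat10}, Abboud and Vassilevska Williams~\cite{AV14} explained this by reductions from static problems. They worked with five conjectures, stated for the word RAM with logarithmic word size. All but the third refer to expected time.

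\begin{conjecture}[$3$SUM]\label{c:3sum}
Deciding whether a set of $n$ integers in $[-n^3,n^3]$ has distinct members $x,y,z$ with $x+y=z$ takes $n^{2-o(1)}$ time.
\end{conjecture}
\begin{conjecture}[APSP]\label{c:apsp}
For some constant $c$, finding all distances in an $n$-node graph with weights in $\{1,\dots,n^c\}$ takes $n^{3-o(1)}$ time.
\end{conjecture}
\begin{conjecture}[SETH]\label{c:seth}
There is no $\eps>0$ such that, for all $k$, $k$-SAT on $n$ variables is in $2^{(1-\eps)n}\poly(n)$ time.
\end{conjecture}
\begin{conjecture}[Triangle]\label{c:tri}
For some $\delta>0$, detecting a triangle among $m$ edges takes $m^{1+\delta-o(1)}$ time.
\end{conjecture}
\begin{conjecture}[BMM, informal]\label{c:bmm}
Combinatorial algorithms take $n^{3-o(1)}$ time to multiply $n\times n$ Boolean matrices.
\end{conjecture}

The main result of~\cite{AV14} consists of its Theorems 5.1--5.4 and Corollary 5.1. Each lists dynamic problems and time bounds that would falsify one conjecture. We reprove every item of these five statements. The only outside facts we use are Berge's lemma on augmenting paths and Chebyshev's estimate for the number of primes. Some of the conjectures were refuted in 2026, but this plays no part in the proofs. We construct the reductions and give their running times.

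\paragraph{Organization.}
Section~\ref{s:prior} compares our proofs with earlier ones, Section~\ref{s:tech} outlines the method, and Section~\ref{s:conj} reports the status of the conjectures. The theorems are stated in Section~\ref{s:formal}, and the problems are defined in Table~\ref{t:problems}. Section~\ref{s:prelim} proves four general lemmas. Sections~\ref{s:seth}--\ref{s:3sum} then treat SETH, Triangle and BMM, APSP, and $3$SUM.

\section{Prior work and our results}\label{s:prior}

\paragraph{Reachability and connectivity from $3$SUM.}
The proof in~\cite{AV14} starts from \Patrascu's reduction~\cite{Pat10}, which passes through Convolution-$3$SUM to triangle listing. It then lists the edges that lie in triangles by an adaptive binary search. Two shorter routes to the static core are known. Kopelowitz, Pettie and Porat~\cite{KPP16} go directly to set disjointness with two almost-linear hash functions, and Fischer, Kaliciak and Polak~\cite{FKP24} derandomize that reduction. Chan and Xu~\cite{CX24} give two short reductions from Exact Triangle to All-Edges Sparse Triangle, which must be preceded by a reduction from $3$SUM to Exact Triangle. These routes end with one question for each pair of sets, so the tradeoff between updates and queries still needs a further argument.

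We get the whole tradeoff in one step. Our shift is a variant of the shifted buckets of~\cite{KPP16}. Reduction modulo a random prime, and exhaustive search after a positive answer, are standard and both appear in~\cite{CX24}. What we add is an arrangement in which one query tests a whole rectangle of pairs and each wasted search is charged to a false positive. No bound on bucket sizes or on the error of an individual query is then needed. The tradeoff also improves: for query exponent $1/2$, the update exponent rises from $1/6$ to $1/4$.

\paragraph{Matchings without short augmenting paths.}
In~\cite{AV14}, excluded lengths $5$ and $17$ are treated separately, the second by four claims with many subcases. We use essentially the same graphs. The symmetric difference argument of Berge~\cite{Ber57} and Hopcroft and Karp~\cite{HK73}, together with a count of layers, gives the bound $6d-1$ at depth $d$. The two results are the cases $d=1$ and $d=3$.

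\paragraph{Partially dynamic algorithms.}
Undoing the operations of a worst-case algorithm is an idea used in~\cite{AV14}, where the decremental cases need their own gadgets. Decremental $st$-SubConn is obtained there only for dense graphs from Triangle, and not at all from $3$SUM. Our operation sequences are fixed in advance, so we can instead use the folklore divide and conquer over time; see~\cite{PR23,LS23} for general forms. It covers all cases, including the two missing ones.

\paragraph{Pagh's problem.}
Intersecting complements of neighborhoods goes back to~\cite{Pat10,AV14}. Henzinger, Krinninger, Nanongkai and Saranurak~\cite{HKNS15} obtained very short proofs for this and many other problems through vector--matrix--vector queries, which are our tests of depth one. They start from a different conjecture, so their results do not reprove the theorems considered here. For Triangle, the proof in~\cite{AV14} has two phases and uses universal hashing. Both become unnecessary if low-degree nodes are first removed as in~\cite{AYZ97}.

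\paragraph{Shortest paths and BMM.}
Here~\cite{AV14} relies on the equivalence theorems of Vassilevska Williams and Williams~\cite{VW18}. The dynamic algorithms give an answer for every node, and with that information a one-paragraph argument suffices. Its blocks come from~\cite{VW18} and its random order from Chan~\cite{Cha99}; we claim no novelty for combining the two. The weighted graph is adapted from~\cite{RZ04,AV14}.

\paragraph{Counting problems and diameter.}
The SETH reductions were already simple. We keep the variable splitting of~\cite{Wil05,RV13} and the gadgets of~\cite{AV14}, serve four problems with a single graph, and omit the sparsification lemma, which is known to be unnecessary in such reductions.

\begin{table}[t]\small\centering
\begin{tabular}{|l|p{0.76\textwidth}|}
\hline
Problem & Query\\ \hline
\multicolumn{2}{|l|}{\emph{Directed graph; an update inserts or deletes an arc}}\\ \hline
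$st$-Reach & Does the fixed node $s$ reach the fixed node $t$?\\
\#SSR & Does $s$ reach fewer than a given number of nodes?\\
$ST$-Reach & For fixed sets $S,T$, does every node of $S$ reach every node of $T$?\\
SC & Is there just one strongly connected component (SCC)?\\
SC2 & Does the number of SCCs exceed two?\\
AppxSCC & Distinguish two SCCs from more than $\kappa$, for a constant $\kappa\ge2$.\\
MaxSCC & Report the largest number of nodes in an SCC.\\ \hline
\multicolumn{2}{|l|}{\emph{Undirected graph (bipartite for matchings); an update inserts or deletes an edge}}\\ \hline
$4/3$-Diam & Distinguish diameter $3$ from diameter $4$.\\
$st$-SP & Report the weighted distance from $s$ to $t$.\\
BPMatch & Is there a perfect matching?\\
BWMatch & Report the largest weight of a matching.\\
$\ell$-BPM & Report the size of some matching with no augmenting path of length $\le\ell$.\\ \hline
\multicolumn{2}{|l|}{\emph{Fixed undirected graph or set family; an update switches a node or set on or off}}\\ \hline
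$st$-SubConn & Are $s$ and $t$ joined by a path of nodes that are on?\\
ConnSub & Do the nodes that are on induce a connected graph?\\
SubUnion & Do the sets that are on cover the universe?\\ \hline
\multicolumn{2}{|l|}{\emph{Pagh's problem: a set family; an update adds the intersection of two members}}\\ \hline
PP & Does a given set contain a given element?\\
$\emptyset$-PP & Is a given set empty?\\ \hline
\end{tabular}
\caption{The dynamic problems.}\label{t:problems}
\end{table}

\section{Description of our techniques}\label{s:tech}

\paragraph{Tests.}
The reductions from Triangle and $3$SUM build a fixed layered graph and a list of \emph{tests}. A test asks whether a given subset of the first layer has a path to a given subset of the last layer. We show once how the dynamic problems answer tests, and the reductions themselves then involve no gadgets.

\paragraph{Test first, then search.}
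For $3$SUM and APSP, the dynamic algorithm only tells us which batches of candidates deserve an exhaustive search. For $3$SUM, every fruitless search contains its own solution modulo a prime, and such solutions are few. For APSP, every search lowers a matrix entry, and under a random order each entry is lowered only logarithmically often in expectation.

\paragraph{Nonadaptivity.}
Each run of a dynamic algorithm receives a sequence of operations that is chosen before the run starts. This is what allows a uniform treatment of partially dynamic algorithms. It also shows that knowing the sequence in advance does not help the algorithm avoid our bounds.

\section{The conjectures}\label{s:conj}

Conjectures~\ref{c:3sum} and~\ref{c:apsp} are false, by the algorithm presented in~\cite{AV26}. Two recent manuscripts~\cite{Cla26,OAI26} announce subexponential algorithms for $3$-SAT, which contradict Conjecture~\ref{c:seth}. The version of SETH for clauses of unrestricted width is not known to be ruled out by them~\cite{KPSXZ26}, and Theorem~\ref{t:seth} applies to that version too. Once a conjecture is false, an implication that ends in its failure holds trivially. The lasting content of~\cite{AV14} is therefore its reductions, and we state each theorem with the running time that our reduction delivers.

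\section{Formal statement of our results}\label{s:formal}

For graphs, $n$ and $m$ are upper bounds on the numbers of nodes and edges. For set problems in Theorem~\ref{t:seth}, $n$ is the size of the universe plus the number of initial sets, and $m$ is the total size of those sets. Elsewhere, PP and $\emptyset$-PP have at most $k$ sets in all, over a universe of size $O(k)$. The notation $\tO$ hides polylogarithmic factors.

A problem is \emph{solved within $(p,u,q)$} if it has an algorithm with preprocessing time $O(p)$, update time $O(u)$ and query time $O(q)$ that is either
\begin{itemize}
\item fully dynamic, with amortized bounds, or
\item incremental or decremental, with worst-case bounds.
\end{itemize}
For PP and $\emptyset$-PP, amortized bounds suffice. As in~\cite{AV14}, amortized means that preprocessing followed by $U$ updates and $Q$ queries takes $O(p+Uu+Qq)$ time. Preprocessing may also spend time linear in its input. If the bounds hold in expectation, so do our conclusions. If the algorithm has bounded error, a majority vote over logarithmically many copies gives the conclusions with bounded error. The upper limits on $\eps$ below lose nothing, since decreasing $\eps$ weakens each hypothesis.

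\begin{theorem}\label{t:seth}
Let $0<\eps\le1$ and let $t\ge1$ be an integer. Suppose that
\begin{itemize}
\item one of \#SSR, SC2, AppxSCC, MaxSCC, SubUnion, $\emptyset$-PP, ConnSub is solved within\\ $(n^t,m^{1-\eps},m^{1-\eps})$, or
\item one of $ST$-Reach, $4/3$-Diam is solved within $(n^t,m^{2-\eps},m^{2-\eps})$.
\end{itemize}
Then CNF-SAT with $\nu$ variables and $c$ clauses is in $2^{(1-\eps/(t+2))\nu}\poly(\nu,c)$ time. In particular, Conjecture~\ref{c:seth} fails.
\end{theorem}

\begin{theorem}\label{t:3sum}
Let $0<\eps\le1/6$ and $1/4\le a\le1/3$. Suppose that
\begin{itemize}
\item one of $st$-SubConn, $st$-Reach, BPMatch, $5$-BPM, SC is solved within\\ $(m^{4/3-\eps},m^{a-\eps},m^{1-2a-\eps})$, or
\item one of PP, $\emptyset$-PP is solved within $(k^{4/3-\eps},k^{1/3-\eps},k^{1/3-\eps})$.
\end{itemize}
Then $3$SUM is in $\tO(n^{2-\eps/2})$ expected time, so Conjecture~\ref{c:3sum} fails.
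\end{theorem}

The statement in~\cite{AV14} has update time $m^{\alpha-\eps}$ and query time $m^{2/3-\alpha-\eps}$, where $1/6\le\alpha\le1/3$. It follows by taking $a=1/6+\alpha/2$, because then $a\ge\alpha$ and $1-2a=2/3-\alpha$.

\begin{theorem}\label{t:tri}
Let $0<\eps\le\delta$. Suppose that
\begin{itemize}
\item one of $st$-Reach, BPMatch, $17$-BPM, SC is solved within $(m^{1+\delta-\eps},m^{2\delta-\eps},m^{2\delta-\eps})$, or
\item one of $st$-SubConn, $5$-BPM is solved within $(m^{1+\delta-\eps},m^{\delta-\eps},m^{2\delta-\eps})$, or
\item $\emptyset$-PP is solved within $(k^{1+\delta-\eps},k^{\delta-\eps},k^{\delta-\eps})$, or
\item $\delta>1/3$, $\eps\le2(\delta-1/3)$, and PP is solved within $(k^{1+\delta-\eps},k^{\delta-\eps},k^{\delta-\eps})$.
\end{itemize}
Then triangle detection is in $\tO(m^{1+\delta-\eps/2})$ time, so Conjecture~\ref{c:tri} fails for this $\delta$.
\end{theorem}

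\begin{corollary}\label{t:bmm}
Let $0<\eps\le1/2$. Suppose that, by a combinatorial algorithm,
\begin{itemize}
\item one of $st$-Reach, BPMatch, $17$-BPM, SC is solved within $(n^{3-\eps},n^{2-\eps},n^{2-\eps})$, or
\item one of $st$-SubConn, $5$-BPM is solved within $(n^{3-\eps},n^{1-\eps},n^{2-\eps})$, or
\item one of PP, $\emptyset$-PP is solved within $(k^{3/2-\eps},k^{1/2-\eps},k^{1/2-\eps})$.
\end{itemize}
Then BMM has a combinatorial algorithm with $\tO(n^{3-\eps/3})$ expected time, so Conjecture~\ref{c:bmm} fails.
\end{corollary}

\begin{theorem}\label{t:apsp}
Let $0<\eps\le1$. Suppose that $st$-SP or BWMatch has an incremental or decremental algorithm with preprocessing time $O(n^{3-\eps})$ and amortized update and query time $O(n^{2-\eps})$. Then APSP with polynomially bounded weights is in $\tO(n^{3-\eps/3})$ expected time, so Conjecture~\ref{c:apsp} fails.
\end{theorem}

\section{Preliminaries}\label{s:prelim}

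We write $N(v)$ for the set of neighbors of $v$, or of out-neighbors in a directed graph. We use two classical facts about matchings~\cite{Ber57}. If $M$ and $M^*$ are matchings with $|M^*|>|M|$, then $M\triangle M^*$ contains an augmenting path for $M$. Consequently, a matching is maximum if and only if it has no augmenting path.

\subsection{Fully dynamic to partially dynamic}

\begin{lemma}\label{l:offline}
If a problem is solved within $(p,u,q)$, then a sequence of $U$ updates and $Q$ queries that is known in advance can be answered in $\tO(p+Uu+Qq)$ time. Here $m$ counts all edges that are ever present.
\end{lemma}

\begin{proof}
Only the partially dynamic case needs proof. Let $E_i$ be the set of items (edges, nodes or sets) present at query $i$. For an interval $I$ of queries, let $E_I=\bigcap_{i\in I}E_i$ if the algorithm is incremental, and $E_I=\bigcup_{i\in I}E_i$ if it is decremental. Preprocess $E_{\{1,\dots,Q\}}$ and recurse as follows, entering an interval $I$ with the structure holding $E_I$. If $I$ is a single query, ask it. Otherwise, for each half $J$ of $I$, update $E_I$ to $E_J$, recurse on $J$, and restore the memory from a log of the overwritten words.

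All these updates are of the permitted kind. The memory is always that of a legal run, so the worst-case bounds apply, and restoring costs no more than the operations being undone. Every item of $E_I\triangle E_J$ is updated between two queries of $I$, and we find these items by sorting those updates. Hence each of the $O(\log Q)$ levels of the recursion makes at most $2U$ updates.
\end{proof}

\subsection{Paths to matchings}

Let $H$ be a directed acyclic graph, and let $X$ and $Y$ be disjoint sets of sources and sinks of $H$, respectively. The bipartite \emph{split graph} $B(H,X,Y)$ has vertices $v^+,v^-$ for each node $v$. It has an \emph{arc edge} $v^+w^-$ for each arc $v\to w$, and a \emph{loop} $v^+v^-$ for each $v\notin X\cup Y$. Let $M_0$ be the matching formed by the loops. The vertices it misses, other than isolated ones, have the form $x^+$ with $x\in X$ or $y^-$ with $y\in Y$. An augmenting path must therefore read $x^+,v^-,v^+,w^-,w^+,\dots,y^-$. Thus
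\begin{equation}\label{e:split}
\text{the augmenting paths of $M_0$ correspond to the paths of $H$ from $X$ to $Y$.}
\end{equation}

A \emph{layered graph of depth $d\ge1$} has layers $V_0,\dots,V_d$, and each arc goes from a layer to the next one. A \emph{test} is a pair $(X,Y)$ with $X\subseteq V_0$ and $Y\subseteq V_d$. It is \emph{positive} if some path leads from $X$ to $Y$.

\begin{lemma}\label{l:aug}
Let $(X,Y)$ be a test in a layered graph $H$ of depth $d$. Let $M$ be a matching of $B(H,X,Y)$ with no augmenting path of length at most $6d-1$. Then the test is positive if and only if $|M|>|M_0|$.
\end{lemma}

\begin{proof}
If the test is negative, then $M_0$ is maximum by~\eqref{e:split}. Suppose that it is positive and that $|M|\le|M_0|$. Augment $M_0$ along one path from $X$ to $Y$. The resulting matching $M^*$ has $d$ arc edges and contains all but $d-1$ of the loops. Since $|M^*|>|M|$, there is an augmenting path $\pi$ for $M$ inside $M\triangle M^*$.

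Follow $\pi$ from its $+$ end. Edges of $M^*$ are crossed from $+$ to $-$, and edges of $M$ from $-$ to $+$. So an arc edge of $M^*$ raises the layer by one, an arc edge of $M$ lowers it by one, and a loop preserves it. There are at most $d$ rises and the layer stays between $0$ and $d$, so there are at most $2d$ falls. A loop of $M$ on $\pi$ is absent from $M^*$, so there are at most $d-1$ of these. Hence $\pi$ has at most $3d-1$ edges of $M$ and length at most $6d-1$, a contradiction.
\end{proof}

\subsection{Tests to dynamic problems}

The \emph{volume} of a list of tests is the sum of $|X|+|Y|$ over the list, except that $|X|$ is not counted when $X$ is the same as in the preceding test.

\begin{lemma}\label{l:tests}
Let $H$ be a layered graph of depth $d$ with $N$ nodes and at most $m$ arcs, where $N=O(m)$. Consider a list of $Q$ tests with volume $U$.
\begin{enumerate}
\item[(a)] If $st$-Reach, SC, BPMatch or $(6d-1)$-BPM is solved within $(p,u,q)$ on graphs with $O(N)$ nodes and $O(m)$ edges, then the list can be answered in $\tO(m+p+Uu+Qq)$ time. For $d=1$ the same holds for $st$-SubConn.
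\item[(b)] If $d=1$, then the list can be answered by $O(U)$ operations of PP or $\emptyset$-PP, with $k=O(N+U)$ and initial sets that take $O(N^2)$ time to write.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In each construction below, a test takes one query, and adding or removing a member of $X$ or $Y$ takes one update. The list thus takes $O(U)$ updates, and Lemma~\ref{l:offline} applies.

\emph{$st$-Reach.} Let $H'$ be $H$ with new nodes $s,t$, arcs from $s$ to $X$, and arcs from $Y$ to $t$. The test is positive if and only if $s$ reaches $t$.

\emph{SC.} Add to $H'$ arcs from all other nodes to $s$, and from $t$ to all other nodes. A simple path from $s$ to $t$ uses none of them. So the result is strongly connected if and only if $s$ reaches $t$ in $H'$.

\emph{BPMatch.} Take $B(H',\{s\},\{t\})$ without the isolated vertices $s^-,t^+$. Now $M_0$ misses only $s^+$ and $t^-$. By~\eqref{e:split}, a perfect matching exists if and only if $s$ reaches $t$.

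\emph{$(6d-1)$-BPM.} Maintain $B(H,X,Y)$ and compare the answer with $N-|X|-|Y|$, as in Lemma~\ref{l:aug}.

\emph{$st$-SubConn.} Ignore directions, join $s$ to all of $V_0$ and $t$ to all of $V_1$, and switch on $\{s,t\}\cup X\cup Y$. Then $s$ and $t$ are connected if and only if an edge joins $X$ to $Y$.

(b) Start with the sets $V_1$ and $V_1\setminus N(x)$ for $x\in V_0$. For each new $X$, use $|X|$ intersections to form the set of nodes of $V_1$ with no arc from $X$. The test is positive if and only if some $y\in Y$ lies outside this set, which $|Y|$ membership queries decide. For $\emptyset$-PP, also start with all singletons, and decide membership of $y$ by intersecting with $\{y\}$.
\end{proof}

\subsection{Matrix products to rows}

The \emph{row problem} is the following: given $b\times b$ matrices $A,B,C$, report every $i$ such that $A[i,k]+B[k,j]<C[i,j]$ for some $j,k$.

\begin{lemma}\label{l:rows}
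Let $b=\lceil n^{1/3}\rceil$, and suppose that the row problem with entries in $\{0,\dots,W\}$ is in time $T$. Given $n\times n$ matrices $A,B$ with such entries, we can compute all the values
\[C[i,j]=\min\bigl\{W,\ \min_k\,(A[i,k]+B[k,j])\bigr\}\]
in $\tO(n^2T+n^{8/3})$ expected time.
\end{lemma}

\begin{proof}
Pad with entries $W$ so that $b$ divides $n$, cut the indices into blocks of size $b$, and set all of $C$ to $W$. Go through the blocks $K$ in uniformly random order. For each $K$ and each pair of blocks $I,J$, solve the row problem on $A[I,K]$, $B[K,J]$, $C[I,J]$. For each reported $i$, spend $O(b^2)$ time replacing $C[i,j]$ by $\min\{C[i,j],A[i,k]+B[k,j]\}$ for all $j\in J$ and $k\in K$. Unreported rows would not change, so the final $C$ is correct.

There are $O(n^2)$ row problems, and each reported row lowers some entry of $C$. The $h$th block $K$ lowers a fixed entry only if it is strictly the best of the first $h$ blocks for that entry, which has probability at most $1/h$. So $O(n^2\log n)$ rows are reported in expectation.
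\end{proof}

\section{Lower bounds from SETH}\label{s:seth}

\begin{reminder}{Theorem~\ref{t:seth}}
With preprocessing time $n^t$, operations in time $m^{1-\eps}$ for the first group of problems, or $m^{2-\eps}$ for the second, put CNF-SAT in $2^{(1-\eps/(t+2))\nu}\poly(\nu,c)$ time.
\end{reminder}

\begin{proof}
For a partial assignment $\phi$, let $F(\phi)$ be the set of clauses in which $\phi$ makes no literal true. Assignments to the parts of a partition of the variables jointly satisfy the formula if and only if their sets $F(\cdot)$ have empty intersection. Let $\ell=\lfloor\nu/(t+2)\rfloor$ and $N=2^\ell$. Let $\cU$ and $\cU'$ be the sets of assignments to the first $\ell$ and the next $\ell$ variables.

\paragraph{The first group.}
We run one round for each assignment $\phi$ to the last $\nu-\ell$ variables. For a clause $C$, put $\cU_C=\{x\in\cU: C\in F(x)\}$. Call $x\in\cU$ \emph{covered} if it lies in $\cU_C$ for some $C\in F(\phi)$. Then $\phi$ extends to a satisfying assignment if and only if some $x$ is uncovered. Each problem decides this with $O(c)$ updates and one query.

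For SubUnion, take the sets $\cU_C$ and switch on those with $C\in F(\phi)$. For $\emptyset$-PP, intersect $\cU$ with the sets $\cU\setminus\cU_C$ for $C\in F(\phi)$. For ConnSub, join each clause $C$ to a node $s$ and to the members of $\cU_C$, and switch on $\{s\}\cup F(\phi)\cup\cU$. This subgraph is connected if and only if every $x$ is covered.

One graph serves the other four problems. Its nodes are $s$, $s'$, the clauses, and $\lambda=c+\kappa$ copies of each $x\in\cU$, where $\kappa=2$ unless the problem is AppxSCC. Permanent arcs go from $s'$ to every clause, from each clause $C$ to the copies of the members of $\cU_C$, and from every clause and every copy to $s$. In the round of $\phi$, we also have $s\to C$ for $C\in F(\phi)$, and $C\to s'$ for $C\notin F(\phi)$. The SCCs are then:
\begin{itemize}
\item the set of nodes reachable from $s$, namely $s$, $F(\phi)$ and the copies of all covered $x$;
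\item $s'$ together with the other clauses, at most $c+1$ nodes;
\item a singleton for each copy of an uncovered $x$.
\end{itemize}
If every $x$ is covered, there are two SCCs, and both the largest SCC and the set reachable from $s$ have size $1+|F(\phi)|+\lambda N$. Otherwise there are more than $\kappa$ SCCs and both sizes are smaller. This handles SC2, AppxSCC, MaxSCC and \#SSR.

\paragraph{The second group.}
We run one round for each assignment $\phi$ to the last $\nu-2\ell$ variables. The graph has nodes $\cU$, $\cU'$ and two nodes $C,C'$ per clause. Permanent arcs are $x\to C$ for $x\in\cU$ and $C\in F(x)$, and $C'\to x'$ for $x'\in\cU'$ and $C\in F(x')$. In the round of $\phi$, we also have $C\to C'$ for $C\in F(\phi)$. Then $x$ fails to reach $x'$ exactly when $x,x',\phi$ satisfy the formula. This handles $ST$-Reach with $S=\cU$ and $T=\cU'$.

For $4/3$-Diam, ignore directions and add three nodes: $s$ adjacent to $\cU$, $s'$ adjacent to $\cU'$, and $z$ adjacent to $s$, $s'$ and all clause nodes. Nodes of $\cU\cup\cU'$ are at distance $2$ from $z$, and all others are within distance $1$ of $z$. Two nodes of $\cU$, or two of $\cU'$, are at distance $2$. So only a pair $x\in\cU$, $x'\in\cU'$ can be farther apart than $3$. Its distance is $3$ if there is a path $x,C,C',x'$, and $4$ otherwise. Hence the diameter is $4$ if $\phi$ extends to a satisfying assignment, and $3$ if not.

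\paragraph{Running time.}
Let $r=1$ for the first group and $r=2$ for the second. The instance has size $N\poly(c)$, and there are $2^\nu/N^r$ rounds of $O(c)$ operations, all known in advance. By Lemma~\ref{l:offline}, the time is, up to a factor $\poly(\nu,c)$,
\[N^t+(2^\nu/N^r)\,N^{r-\eps}=O(2^\nu N^{-\eps})=O\bigl(2^{(1-\eps/(t+2))\nu}\bigr).\]
A $k$-CNF formula has $O(\nu^k)$ distinct clauses, and the exponent does not depend on $k$.
\end{proof}

\section{Lower bounds from Triangle}\label{s:tri}

\begin{reminder}{Theorem~\ref{t:tri} and Corollary~\ref{t:bmm}}
The listed bounds put triangle detection in $\tO(m^{1+\delta-\eps/2})$ time and BMM in $\tO(n^{3-\eps/3})$ expected time, respectively.
\end{reminder}

Both follow from the next lemma.

\begin{lemma}\label{l:tri}
Let $G$ have $N=O(m)$ nodes and at most $m$ edges. Using a problem that is solved within $(p,u,q)$, on instances with $O(N)$ nodes and $O(m)$ edges or with $k=O(m)$, we can find all nodes of $G$ that lie in triangles. Up to polylogarithmic factors, the time is
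\begin{enumerate}
\item[(i)] $m+p+N(u+q)$ for $st$-Reach, BPMatch, $17$-BPM and SC;
\item[(ii)] $p+mu+Nq$ for $st$-SubConn and $5$-BPM;
\item[(iii)] $p+m(u+q)$ for $\emptyset$-PP, and $N^2+p+m(u+q)$ for PP.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_d$ have $d+1$ layers, each a copy of the node set of $G$. Put an arc from $v$ in one layer to $w$ in the next whenever $v$ and $w$ are adjacent in $G$. A node $x$ lies in a triangle if and only if the test $(\{x\},\{x\})$ is positive in $H_3$, and also if and only if the test $(N(x),N(x))$ is positive in $H_1$. The first list of $N$ tests has volume $2N$, and the second has volume at most $4m$. Lemma~\ref{l:tests} gives (i), (ii) and the bound for PP. For $\emptyset$-PP, start with the sets $N(x)$, and ask for each edge $xy$ whether $N(x)\cap N(y)$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tri}]
Let $\Delta=m^{\delta-\eps/2}$. For each node of degree at most $\Delta$, check all pairs of its neighbors for adjacency. This takes $\tO(m\Delta)=\tO(m^{1+\delta-\eps/2})$ time. If no triangle is found, delete these nodes and apply Lemma~\ref{l:tri} to the remaining $N\le2m^{1-\delta+\eps/2}$ nodes. Each term in the lemma is $O(m^{1+\delta-\eps/2})$. In particular $Nm^{2\delta-\eps}$ has this order, and so does $N^2=O(m^{2-2\delta+\eps})$ when $\eps\le2(\delta-1/3)$.
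\end{proof}

\begin{proof}[Proof of Corollary~\ref{t:bmm}]
Write true as $0$ and false as $1$. With $W=1$, the matrix computed in Lemma~\ref{l:rows} is the Boolean product. For a row problem, form the tripartite graph with an edge $ik$ if $A[i,k]=0$, an edge $kj$ if $B[k,j]=0$, and an edge $ij$ if $C[i,j]=1$. The rows to report are the nodes $i$ that lie in triangles. Lemma~\ref{l:tri}, with $N=3b$ and $m=3b^2$, finds them in $T=\tO(b^{3-\eps})$ time. The total is $\tO(n^{3-\eps/3})$, and every step is combinatorial.
\end{proof}

\section{Lower bounds from APSP}\label{s:apsp}

\begin{reminder}{Theorem~\ref{t:apsp}}
Incremental or decremental $st$-SP or BWMatch, with preprocessing time $n^{3-\eps}$ and amortized operation time $n^{2-\eps}$, puts APSP in $\tO(n^{3-\eps/3})$ expected time.
\end{reminder}

\begin{proof}
Let $W=n^{c+1}$, which exceeds every finite distance. Take the weight matrix with $0$ on the diagonal and $W$ for non-edges. Squaring it $\lceil\log_2n\rceil$ times by Lemma~\ref{l:rows} gives all distances. So it suffices to solve the row problem in $O(b^{3-\eps})$ time.

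Build a graph with six layers $\{s\},I,K,J,I',\{t\}$, where each inner layer is a copy of $\{1,\dots,b\}$. With $L=17bW$, give the edges between consecutive layers the positive weights
\[
\begin{gathered}
w(s,i)=w(i',t)=L+4Wi,\qquad w(i,k)=L+A[i,k],\\
w(k,j)=L+B[k,j],\qquad w(j,i')=L-C[i,j].
\end{gathered}
\]
In stage $i$, the edges $(s,h)$ and $(h',t)$ are present exactly for $h\ge i$. The path $s,i,k,j,i',t$ has length
\[5L+8Wi+A[i,k]+B[k,j]-C[i,j]\ \le\ 5L+8Wi+2W.\]
A five-edge path from $s$ to $t$ that avoids $i$ or $i'$ has length at least $5L+8Wi+3W$. A path with more edges has length at least $6(L-W)>5L+8Wb+2W$. Neither can be shortest. So row $i$ is to be reported if and only if the distance is less than $5L+8Wi$. This holds whether the edges are undirected or directed towards $t$. Taking the stages in increasing order needs only deletions, and taking them in decreasing order needs only insertions. Either way we make $O(b)$ operations on $O(b)$ nodes, which proves the claim for $st$-SP.

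For BWMatch, let $H$ be the directed version of the graph, and take $B(H,\{s\},\{t\})$ without $s^-$ and $t^+$. Each side has $\mu=4b+1$ vertices. Let $\Gamma$ exceed the sum of all the weights above. Give each loop weight $\Gamma$, and give the edge of an arc of weight $w$ the weight $\Gamma-w$. A perfect matching then weighs $\mu\Gamma$ minus the total weight of its arcs. It is larger than $M_0$, so by~\eqref{e:split} its arcs contain a path from $s$ to $t$. Conversely, each such path is the arc set of a perfect matching. All other matchings weigh at most $(\mu-1)\Gamma$. Hence the maximum weight is $\mu\Gamma$ minus the distance from $s$ to $t$, and the same stages apply.
\end{proof}

\section{Lower bounds from $3$SUM}\label{s:3sum}

\begin{reminder}{Theorem~\ref{t:3sum}}
Bounds $(m^{4/3-\eps},m^{a-\eps},m^{1-2a-\eps})$ for the listed graph problems, or $(k^{4/3-\eps},k^{1/3-\eps},k^{1/3-\eps})$ for PP or $\emptyset$-PP, put $3$SUM in $\tO(n^{2-\eps/2})$ expected time.
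\end{reminder}

\begin{lemma}\label{l:3sum}
Let $D,R,g\le n$ be positive integers such that $M=DR^2$ satisfies $2\le M=O(n^2)$. Then $3$SUM on $n$ numbers reduces, with no error, to one list of tests in a layered graph of depth one. The graph has $O(DR)$ nodes and $O(nD)$ arcs. The list has $Q=O(R^2+nR/g)$ tests and volume $O(nR)$. The remaining work takes expected time
\[\tO\Bigl(M+nD+nR+\frac{gn^4}{RM}\Bigr).\]
\end{lemma}

\begin{proof}
Let $S$ be the input. Using a sieve, choose a uniformly random prime $P$ in $(M,2M]$. Write $\bar x=x\bmod P\in[0,P)$, and let $Z=\{\bar z,\ \bar z+P: z\in S\}$. Then $x+y$ is congruent modulo $P$ to a member of $S$ if and only if $\bar x+\bar y\in Z$.

\emph{The graph.} Let $V_0$ be the multiples of $R$ in $[0,4M)$, and let $V_1$ be a disjoint copy of the integers in $[0,DR+R)$. Put an arc from $v\in V_0$ to $w\in V_1$ when $v+w\in Z$. The sum determines $w$ modulo $R$, so each member of $Z$ gives at most $D+1$ arcs. We list them in $O(nD)$ time.

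\emph{The tests.} Partition $S$ in two ways.
\begin{itemize}
\item Group the numbers $x$ by $j=\bar x\bmod R$. Cut each group into \emph{row blocks} of size $\lceil n/R\rceil$, the last possibly smaller. There are at most $2R$ row blocks.
\item Group the numbers $y$ by $i=\lfloor\bar y/(DR)\rfloor$, so that $0\le i<2R$. Cut each group into \emph{column blocks} of size $g$, the last possibly smaller. There are at most $2R+n/g$ column blocks.
\end{itemize}
For a row block $A$ in group $j$ and a column block $B$ in group $i$, let $\sigma=iDR-j$ and make the test
\[X=\{\bar x+\sigma: x\in A\},\qquad Y=\{\bar y-\sigma: y\in B\}.\]
Here $\bar x+\sigma=(\bar x-j)+iDR$ lies in $V_0$, and $\bar y-\sigma=(\bar y-iDR)+j$ lies in $V_1$. The shift cancels in sums. So the test is positive if and only if $\bar x+\bar y\in Z$ for some $(x,y)\in A\times B$.

Order the tests by $A$ and then by $i$. The set $X$ depends only on $A$ and $i$, so a row block $A$ contributes at most $2R|A|+n$ to the volume. The total volume is at most $4nR$.

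\emph{The search.} For each positive test in turn, look up $x+y$ in $S$ for all $(x,y)\in A\times B$, and stop as soon as a solution with three distinct members is found. Every solution makes its test positive, so the answer is always correct. One search takes $\tO(gn/R)$ time.

A failed search yields a \emph{false triple}, meaning a triple $(x,y,z)\in S^3$ that satisfies $x+y\equiv z\pmod P$ but is not a solution. Different searches yield different triples, because they examine disjoint sets of pairs. At most $3n$ triples have $x+y=z$ and a repeated member. If $x+y\ne z$, then $x+y-z$ has $O(\log n)$ prime divisors. By Chebyshev's estimate $(M,2M]$ contains $\Omega(M/\log M)$ primes, so this triple is false with probability $\tO(1/M)$. The expected number of searches is therefore $\tO(n+n^3/M)=\tO(n^3/M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:3sum}]
Let $\beta=(1-3a)/2\in[0,1/8]$, and apply Lemma~\ref{l:3sum} with
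\[D=\lceil n^{1/2-\eps}\rceil,\qquad R=\lceil n^{1/2+\beta+\eps/2}\rceil,\qquad g=\lceil n^{3\beta}\rceil.\]
Then $M=\Theta(n^{3/2+2\beta})$ and $gn^4/(RM)=O(n^{2-\eps/2})$. The other terms of the remaining work are $\tO(n^{7/4})$. The graph has $O(n^{3/2})$ nodes and arcs, so we take $m=\Theta(n^{3/2})$. The volume and the number of tests are
\[U=O(n^{3/2+\beta+\eps/2}),\qquad Q=O(n^{1+2\beta+\eps}+n^{3/2-2\beta+\eps/2})=O(n^{3/2-2\beta+\eps}),\]
where the last step uses $\beta\le1/8$.

For the graph problems, the hypothesis gives
\[p=O(n^{2-3\eps/2}),\qquad u=O(n^{1/2-\beta-3\eps/2}),\qquad q=O(n^{1/2+2\beta-3\eps/2}).\]
By Lemma~\ref{l:tests}(a), the tests take $\tO(m+p+Uu+Qq)=\tO(n^{2-\eps/2})$ time.

For PP and $\emptyset$-PP, take $\beta=0$ and use Lemma~\ref{l:tests}(b), with $k=O(n^{3/2+\eps/2})$. Writing the initial sets takes $O((DR)^2)=O(n^{2-\eps})$ time. Preprocessing and all operations take $O(k^{4/3-\eps})=O(n^{2-5\eps/6})$ time.
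\end{proof}

\end{document}
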